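\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{quest}{Question}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Arg}{Arg}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\uchi}{\underline{\chi}}
\newcommand{\uu}{\underline{u}}
\newcommand{\uh}{\underline{h}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A Determinant Estimate for the dHYM Equation]{A Determinant Estimate for the Deformed Hermitian--Yang--Mills Equation on Compact Hermitian Manifolds}
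\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\omega)$ be a compact Hermitian manifold. We give a short proof of C.-M. Lin's a priori estimates and existence theorem for the supercritical deformed Hermitian--Yang--Mills equation $\sum_j\arctan\lambda_j=h(x)$, where the $\lambda_j$ are the eigenvalues of $\omega^{-1}\chi$. The main step is that, for a suitable constant $N$, the linearized operator applied to $\log\big((\chi+N\omega)^n/\omega^n\big)$ is bounded below. No gradient estimate is needed, and the $C^0$ estimate follows from the second order estimate.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(X,\omega)$ is a compact connected Hermitian manifold of complex dimension $n$, and $\chi_0$ is a smooth closed real $(1,1)$-form. Its Bott--Chern class $[\chi_0]\in H^{1,1}_{\mathrm{BC}}(X;\R)$ consists of the forms $\chi=\chi_0+\ddb u$ with $u\in C^\infty(X,\R)$. If $\lambda_1\ge\dots\ge\lambda_n$ denote the eigenvalues of $\omega^{-1}\chi$, the deformed Hermitian--Yang--Mills (dHYM) equation with phase $h$ reads
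\begin{equation}\label{eq:dhym}
\Theta_\omega(\chi)\coloneqq\sum_{j=1}^n\arctan\lambda_j=h(x).
\end{equation}
The phase is \emph{supercritical} if it takes values in the interval $\cI\coloneqq\big((n-2)\frac\pi2,\,n\frac\pi2\big)$.

The equation comes from mirror symmetry, through the work of Mari\~no--Minasian--Moore--Strominger \cite{MMMS} and Leung--Yau--Zaslow \cite{LYZ}, and its analysis on K\"ahler manifolds began with Jacob--Yau \cite{JY}. For K\"ahler $\omega$ and supercritical $h$, Collins--Jacob--Yau \cite{CJY} derived a priori estimates from a $C$-subsolution in the sense of Sz\'ekelyhidi \cite{Sz} (see Definition \ref{def:sub}). Lin \cite{Lin} extended these estimates to every Hermitian metric. Huang--Zhang--Zhang \cite{HZZ1} treated almost Hermitian manifolds in the smaller range $h>(n-1)\frac\pi2$.

The proofs in \cite{CJY,Lin} bound $\partial\bar\partial u$ in three stages. First, $u$ is bounded by the Alexandroff--Bakelman--Pucci method of \cite{Sz}. Second, a test function of Hou--Ma--Wu type \cite{HMW}, built from $|\nabla u|^2$ and a perturbation of $\lambda_1$, gives $|\partial\bar\partial u|\le C(1+\sup|\nabla u|^2)$. Third, the gradient is bounded, either by a blow-up argument in the style of Dinew--Ko\l odziej \cite{DK} or by a further maximum principle due to Collins--Yau \cite{CY}. The second stage is long, particularly when $\omega$ has torsion. For the Monge--Amp\`ere equation, on the other hand, the estimate of Aubin \cite{Au} and Yau \cite{Yau} never involves the gradient.

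\begin{quest}
Does the supercritical equation \eqref{eq:dhym} admit a direct estimate $|\partial\bar\partial u|_\omega\le Ce^{A(u-\inf_Xu)}$ on a Hermitian manifold?
\end{quest}

We show that it does, and obtain a short proof of the following theorem, which is \cite[Theorem 1.1]{Lin}.

\begin{theorem}[A priori estimates]\label{thm:A}
Let $\epsilon_0>0$ and $h\colon X\to[(n-2)\frac\pi2+\epsilon_0,\,n\frac\pi2)$, and suppose that \eqref{eq:dhym} has a $C$-subsolution $\uu$. If $u$ is smooth, $\sup_Xu=0$ and $\Theta_\omega(\chi_0+\ddb u)=h$, then for each $\alpha\in(0,1)$,
\[
\|u\|_{C^{2,\alpha}}\le C(X,\omega,\alpha,\epsilon_0,h,\chi_0,\uu).
\]
\end{theorem}

The proof rests on one inequality. Let $\cL$ be the linearization of $\Theta_\omega$ at the solution $\chi$. For a small fixed $\tau>0$,
\begin{equation}\label{eq:key}
\cL\log\frac{(\chi+\cot\tau\;\omega)^n}{\omega^n}\ge-C\qquad\text{on }X.
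\end{equation}
Both the equation and this test function are logarithms of determinants, so a single formula in ordinary coordinates differentiates both. We never differentiate an eigenvalue or introduce a connection, and there is no case distinction on the sign of $\lambda_n$. The unfavorable third order terms merely increase the angles $\arccot\lambda_j$ by $\tau$, and a strictly supercritical phase leaves room for this.

To state the existence theorem, put
\begin{equation}\label{eq:hat}
\hat\Theta\coloneqq\Arg\int_X(\omega+\ii\chi_0)^n,
\end{equation}
with the argument taken in $\cI$. Lemma \ref{lem:angle} shows that this makes sense under the hypotheses of the next result, which is \cite[Theorem 1.2]{Lin}.

\begin{theorem}[Existence theorem]\label{thm:B}
Let $\partial\bar\partial\omega=0=\partial\bar\partial(\omega^2)$. Suppose that $\uchi\in[\chi_0]$ satisfies $\Theta_\omega(\uchi)>(n-2)\frac\pi2$ and is a $C$-subsolution for the constant phase $\hat\Theta$. Then exactly one smooth form $\chi\in[\chi_0]$ satisfies $\Theta_\omega(\chi)=\hat\Theta$.
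\end{theorem}

Our proof uses one continuity path in place of the two in \cite{CJY,Lin}. On a surface, every conformal class contains a metric with $\partial\bar\partial\omega=0$ by Gauduchon \cite{Ga}, and we recover the examples of \cite[Corollary 1.2]{Lin}.

\begin{cor}\label{cor:surf}
Let $X$ be an Inoue surface or a secondary Kodaira surface, and let $\partial\bar\partial\omega=0$. Then each class in $H^{1,1}_{\mathrm{BC}}(X;\R)$ contains exactly one smooth form of constant phase.
\end{cor}

Several ingredients are borrowed. Estimates of Aubin--Yau type under a cone condition are known for the $J$-equation and related equations; see Song--Weinkove \cite{SW}, Fang--Lai--Ma \cite{FLM} and, in the Hermitian case, Sun \cite{Sun}. That such an estimate implies a $C^0$ bound was exploited by Weinkove \cite{We} and Tosatti--Weinkove \cite{TW}. Adding a multiple of $\omega$ to make $\chi$ positive is a familiar device \cite{JY,Pi}. Close relatives of \eqref{eq:key} are the computation with $\log\det(\Id+(\omega^{-1}\chi)^2)$ in \cite{JY}, used there under positivity assumptions, and the Jacobi inequality of Wang--Yuan \cite{WY} for the real special Lagrangian equation. The regularized maximum in our continuity path comes from \cite{CJY}. To our knowledge, \eqref{eq:key} and the merging of the two paths are new.

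Section \ref{sec:prelim} contains the linear algebra, Section \ref{sec:est} the proof of Theorem \ref{thm:A}, and Section \ref{sec:ex} the proofs of Theorem \ref{thm:B} and Corollary \ref{cor:surf}. For the two theorems we quote only linear elliptic theory, including the weak Harnack inequality, and the Evans--Krylov theorem. The earlier proofs use these as well.

\medskip
\emph{Note.} Chu--Liu \cite{CL}, Guo--Song \cite{GS} and Huang--Zhang--Zhang \cite{HZZ2} have recently removed the blow-up argument for complex Hessian equations, and in \cite{GS} for a general class of concave equations on Hermitian manifolds. They first obtain a $C^0$ bound and uniform continuity of the solutions from stability estimates, and then control the gradient. The argument below is special to \eqref{eq:dhym}, but needs none of these as input.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Formulas for Determinants and Angles}

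Let $M$ be a smooth invertible matrix function which equals $\diag(m_1,\dots,m_n)$ at some point, and let $D,D'$ be coordinate derivatives. From $D\log\det M=\Tr(M^{-1}DM)$ we get, at that point,
\begin{equation}\label{eq:logdet}
D\log\det M=\sum_j\frac{DM_{jj}}{m_j},\qquad
D'D\log\det M=\sum_j\frac{D'DM_{jj}}{m_j}-\sum_{j,l}\frac{DM_{jl}\,D'M_{lj}}{m_jm_l}.
\end{equation}

For a Hermitian matrix $\Lambda$ with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, we write
\[
\theta_j\coloneqq\arccot\lambda_j\in(0,\pi),\qquad s_j\coloneqq\sin\theta_j=\frac1{\sqrt{1+\lambda_j^2}},\qquad
\theta(\Lambda)\coloneqq\sum_j\theta_j=\frac{n\pi}2-\sum_j\arctan\lambda_j .
\]
The function $\theta$ is a continuous branch of $\Im\log\det(\Lambda+\ii\Id)$, so it is smooth. Note that
\begin{equation}\label{eq:im}
\Im\frac1{\lambda_j+\ii}=-s_j^2,\qquad
\Im\frac1{(\lambda_j+\ii)(\lambda_l+\ii)}=-(\lambda_j+\lambda_l)s_j^2s_l^2 .
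\end{equation}
Hence, if $\Lambda=\diag(\lambda_1,\dots,\lambda_n)$, $H$ is Hermitian and $Z_{jl}=s_js_lH_{jl}$, the derivatives of $\theta(\Lambda+tH)$ at $t=0$ are
\begin{equation}\label{eq:line}
\theta'=-\Tr Z,\qquad\theta''=\sum_{j,l}(\cot\theta_j+\cot\theta_l)|Z_{jl}|^2 .
\end{equation}
In particular, $\theta$ decreases as $\Lambda$ increases, and $\Theta_\omega$ is elliptic.

\begin{lemma}\label{lem:cot}
Let $\phi_1,\dots,\phi_n>0$ have sum $\phi<\pi$. Then every complex $n\times n$ matrix $Z$ satisfies
\[
\sum_{j,l}(\cot\phi_j+\cot\phi_l)|Z_{jl}|^2\ge2\cot\phi\,|\Tr Z|^2 .
\]
\end{lemma}

\begin{proof}
For $j\ne l$ we have $\phi_j<\pi-\phi_l$, so the off-diagonal terms are nonnegative. If $a,b>0$, $a+b<\pi$ and $x,y\in\mathbb C$, then
\[
\sin(a+b)\big(\cot a\,|x|^2+\cot b\,|y|^2-\cot(a+b)|x+y|^2\big)
=\frac{\sin b}{\sin a}|x|^2+\frac{\sin a}{\sin b}|y|^2-2\cos(a+b)\Re(x\bar y)\ge0 .
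\]
By induction, $\sum_j\cot\phi_j\,|Z_{jj}|^2\ge\cot\phi\,|\Tr Z|^2$.
\end{proof}

This inequality also yields the convexity properties found by Yuan \cite{Yu}, Takahashi \cite{Ta} and Chen \cite{Ch}.

\begin{lemma}\label{lem:concave}
The set $\cS$ of Hermitian matrices with $\theta<\pi$ is convex, and $\cot\theta$ is concave on $\cS$.
\end{lemma}

\begin{proof}
On any segment contained in $\cS$, formula \eqref{eq:line} and Lemma \ref{lem:cot} give
\[
(\cot\theta)''=-\frac{\theta''-2\cot\theta\,(\theta')^2}{\sin^2\theta}\le0 .
\]
Given $P,Q\in\cS$, consider the set of $r\ge0$ for which the segment from $P+r\Id$ to $Q+r\Id$ lies in $\cS$. This set is open in $[0,\infty)$ and contains all large $r$. It is closed, since concavity gives $\theta\le\max\{\theta(P),\theta(Q)\}<\pi$ on each such segment. So it contains $0$.
\end{proof}

\subsection{\texorpdfstring{$C$}{C}-Subsolution}

Let $\uchi=\chi_0+\ddb\uu$ be smooth, and let $\mu=(\mu_1,\dots,\mu_n)$ list the eigenvalues of $\omega^{-1}\uchi$ in decreasing order.

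\begin{defi}[\cite{Sz,CJY}]\label{def:sub}
We call $\uu$, or $\uchi$, a $C$-subsolution for the phase $h\colon X\to\cI$ if for every $x\in X$ the following set is bounded:
\begin{equation}\label{eq:set}
\Big\{\lambda'\in\R^n:\ \sum_j\arctan\lambda'_j=h(x),\quad\lambda'_j>\mu_j(x)\text{ for all }j\Big\}.
\end{equation}
\end{defi}

\begin{lemma}[\cite{CJY}]\label{lem:sub}
The form $\uchi$ is a $C$-subsolution for $h$ if and only if $h<\uh$ on $X$, where $\uh$ is the continuous function
\[
\uh\coloneqq\frac\pi2+\sum_{l\ge2}\arctan\mu_l .
\]
\end{lemma}

\begin{proof}
If $h(x)<\uh(x)$, each $\lambda'$ in \eqref{eq:set} has $\arctan\lambda'_j\le\frac\pi2+h(x)-\uh(x)<\frac\pi2$ for all $j$, so the set is bounded. If $h(x)\ge\uh(x)$, then for each $t>0$ the vector $\mu+(t,0,\dots,0)$ has phase less than $h(x)<n\frac\pi2$. Adding $(r,\dots,r)$ for a suitable $r>0$ gives a point of \eqref{eq:set}, so the set is unbounded.
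\end{proof}

The next proposition takes the place of the dichotomy of Guan \cite{Gu} and Sz\'ekelyhidi \cite{Sz}.

\begin{prop}\label{prop:sub}
Let $B$ be a Hermitian matrix with eigenvalues $\mu_1\ge\dots\ge\mu_n$, let $0<\tau<\frac\pi2$, and let $T\ge\|B\|+\tau+\cot\tau$. If $\Lambda=\diag(\lambda_1,\dots,\lambda_n)$ satisfies $\sum_{l\ge2}\arccot\mu_l+n\tau\le\theta(\Lambda)<\pi$, then
\[
\sum_js_j^2(B_{jj}-\lambda_j)\ge\tau\sum_js_j^2-Ts_1^2 .
\]
\end{prop}

\begin{proof}
Put $B'=B-\tau\Id+\diag(T,0,\dots,0)$. Its largest eigenvalue is at least $B'_{11}\ge\cot\tau$. Since $B'\ge B-\tau\Id$, its $l$-th eigenvalue is at least $\mu_l-\tau$. As $\arccot$ is decreasing and $1$-Lipschitz,
\[
\theta(B')\le\tau+\sum_{l\ge2}(\arccot\mu_l+\tau)\le\theta(\Lambda).
\]
By Lemma \ref{lem:concave}, $\theta\le\theta(\Lambda)$ on the segment from $\Lambda$ to $B'$. Differentiating at $\Lambda$ with \eqref{eq:line} gives $\sum_js_j^2(B'_{jj}-\lambda_j)\ge0$, which is the claim.
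\end{proof}

\section{A Priori Estimate}\label{sec:est}

\subsection{Statement and Conventions}

We prove Theorem \ref{thm:A} in a form that is uniform in $h$, as needed in Section \ref{sec:ex}.

\begin{theorem}\label{thm:uniform}
Let $u$ be smooth with $\min_Xu=0$, and let $\chi=\uchi+\ddb u$ solve $\Theta_\omega(\chi)=h$, where
\begin{equation}\label{eq:gap}
(n-2)\frac\pi2+\epsilon\le h\le\uh-\epsilon
\end{equation}
for some $\epsilon>0$. Then $\|u\|_{C^3}\le C$, where $C$ depends only on $X,\omega,\uchi,\epsilon$ and an upper bound for $\|h\|_{C^2}$. The higher norms of $u$ are bounded in terms of these data and the higher norms of $h$.
\end{theorem}

In this section $u$ is as in Theorem \ref{thm:uniform}. Constants depending only on the listed data are called uniform; $C$ and the constants implied by $O(\cdot)$ are always uniform. We first bound $\partial\bar\partial u$ in terms of $u$, then bound $u$, and finally apply the Evans--Krylov theorem.

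We use the notation $\theta_j,s_j,\theta$ for $\Lambda=\omega^{-1}\chi$. Thus $\theta=n\frac\pi2-h$, and \eqref{eq:gap} says
\begin{equation}\label{eq:gap2}
\sum_{l\ge2}\arccot\mu_l+\epsilon\le\theta\le\pi-\epsilon .
\end{equation}

Fix a finite cover of $X$ by relatively compact coordinate balls. To compute at a point, we compose one of these charts with a linear map so that $\omega_{j\bar l}=\delta_{jl}$ and $\chi_{j\bar l}=\lambda_j\delta_{jl}$ there. The first condition bounds the linear map and its inverse uniformly. Hence $h$ and the coefficients of $\omega$ and $\uchi$ have uniformly bounded derivatives up to order two at the point. Subscripts on $u$, $v$, $w$ and $W$ denote \emph{ordinary} partial derivatives, so they commute. At the point, the linearization of $\Theta_\omega$ at $\chi$ is
\[
\cL v=\sum_js_j^2\,v_{j\bar j}.
\]

\subsection{\texorpdfstring{$C^2$}{C2} Estimate of the dHYM Equation}

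Set
\[
\tau\coloneqq\frac\epsilon{2n},\qquad N\coloneqq\cot\tau .
\]
By \eqref{eq:gap2} we have $\tau\le\theta_j+\tau\le\pi-\tau$, so $\lambda_j+N=\frac{\sin(\theta_j+\tau)}{s_j\sin\tau}\ge\frac1{s_j}$. Therefore $a_j\coloneqq(\lambda_j+N)^{-1}$ satisfies
\begin{equation}\label{eq:a}
0<a_j\le s_j\le1,\qquad
\frac{a_j}{s_j^2}=\frac{\sin\tau}{\sin\theta_j\sin(\theta_j+\tau)}=\cot\theta_j-\cot(\theta_j+\tau).
\end{equation}
In particular $\chi+N\omega\ge\omega$, and we may define a smooth function on $X$ by
\[
w\coloneqq\log\frac{(\chi+N\omega)^n}{\omega^n}=\sum_j\log(\lambda_j+N).
\]

\begin{lemma}\label{lem:key}
There is a uniform constant $C_1>0$ such that $\cL w\ge-C_1$ on $X$.
\end{lemma}

\begin{proof}
Fix a point. For $\zeta\in\{\ii,N\}$, consider near this point
\[
W=\log\det(\chi_{j\bar l}+\zeta\omega_{j\bar l})-\log\det(\omega_{j\bar l}).
\]
The first matrix differs from $(u_{j\bar l})$ by $(\uchi_{j\bar l}+\zeta\omega_{j\bar l})$, whose first and second derivatives are $O(1)$. Also $u_{l\bar j\bar k}=\overline{u_{j\bar lk}}$ and $|\lambda_j+\zeta|\ge1$. So \eqref{eq:logdet} gives, for each $k$,
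\begin{align}
W_k&=\sum_j\frac{u_{j\bar jk}}{\lambda_j+\zeta}+O(1),\label{eq:W1}\\
W_{k\bar k}&=\sum_j\frac{u_{j\bar jk\bar k}}{\lambda_j+\zeta}
-\sum_{j,l}\frac{|u_{j\bar lk}|^2+O(|u_{j\bar lk}|)}{(\lambda_j+\zeta)(\lambda_l+\zeta)}+O(1).\label{eq:W2}
\end{align}
Define matrices $Z^k$ by $Z^k_{jl}\coloneqq s_js_l\,u_{j\bar lk}$, and put $|Z^k|^2=\sum_{j,l}|Z^k_{jl}|^2$.

First take $\zeta=\ii$. Then $\Im W=n\frac\pi2-h$ for a suitable branch, and $|\lambda_j+\zeta|^{-1}=s_j$. The identity $2\ii\,(\Im W)_k=W_k-\overline{W_{\bar k}}$, together with \eqref{eq:W1}, its analogue for $W_{\bar k}$, and \eqref{eq:im}, gives the first relation below. The imaginary part of \eqref{eq:W2} gives the second:
\begin{equation}\label{eq:diff}
\Tr Z^k=O(1),\qquad
\sum_js_j^2u_{j\bar jk\bar k}=\sum_{j,l}(\lambda_j+\lambda_l)|Z^k_{jl}|^2+O(1+|Z^k|).
\end{equation}

Next take $\zeta=N$, so that $W=w$. Interchange $j$ and $k$ in \eqref{eq:W2}, multiply by $s_j^2$ and sum over $j$. Since $u_{k\bar kj\bar j}=u_{j\bar jk\bar k}$, $u_{k\bar lj}=u_{j\bar lk}$ and $s_j^2a_l\le s_js_l$, we find
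\[
\cL w\ge\sum_ka_k\Big(\sum_js_j^2u_{j\bar jk\bar k}-\sum_{j,l}\frac{a_l}{s_l^2}|Z^k_{jl}|^2-C|Z^k|\Big)-C .
\]
Eliminating the fourth derivatives by \eqref{eq:diff}, we obtain
\begin{equation}\label{eq:Lw}
\cL w\ge\sum_ka_k\Big(\sum_{j,l}\Big(\lambda_j+\lambda_l-\frac{a_l}{s_l^2}\Big)|Z^k_{jl}|^2-C|Z^k|\Big)-C .
\end{equation}
By \eqref{eq:a} and $\cot'\le-1$, the coefficients satisfy
\[
\lambda_j+\lambda_l-\frac{a_l}{s_l^2}=\cot\theta_j+\cot(\theta_l+\tau)\ge\tau+\cot(\theta_j+\tau)+\cot(\theta_l+\tau).
\]
The angles $\phi_j=\theta_j+\tau$ have sum at most $\pi-\frac\epsilon2$. By Lemma \ref{lem:cot}, the factor multiplying $a_k$ in \eqref{eq:Lw} is therefore at least
\[
\tau|Z^k|^2-2\cot\frac\epsilon2\,|\Tr Z^k|^2-C|Z^k| .
\]
This is uniformly bounded below, because $\Tr Z^k=O(1)$. Since $0<a_k\le1$, the lemma follows.
\end{proof}

\begin{theorem}[$C^2$ estimate]\label{thm:C2}
There are uniform constants $A,C>0$ such that $-N\omega\le\chi\le Ce^{Au}\omega$.
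\end{theorem}

\begin{proof}
The largest angle satisfies $\frac\epsilon n\le\theta_n\le\pi-\epsilon$ by \eqref{eq:gap2}, so $s_n\ge\sin\tau$. Put
\[
A\coloneqq\frac{C_1+1}{\tau\sin^2\tau},\qquad T\coloneqq\max_X\max_j|\mu_j|+\tau+N .
\]
At a maximum point of $w-Au$, apply Lemma \ref{lem:key}, and Proposition \ref{prop:sub} with $B=(\uchi_{j\bar l})$:
\[
0\ge\cL w+A\sum_js_j^2(\uchi_{j\bar j}-\lambda_j)\ge-C_1+A\tau s_n^2-ATs_1^2\ge1-\frac{AT}{1+\lambda_1^2}.
\]
Thus $\lambda_1$, and hence $w$, is uniformly bounded above at this point. As $u\ge0$, we get $w\le C+Au$ on $X$. Every factor $\lambda_j+N$ of $e^w$ is at least $1$, so $1\le\lambda_j+N\le e^w\le Ce^{Au}$.
\end{proof}

\subsection{\texorpdfstring{$C^0$}{C0} Estimate of the dHYM Equation}

Let $\Delta=\omega^{j\bar l}\partial_j\partial_{\bar l}$. In this subsection we integrate against the probability measure proportional to $\omega^n$. Every smooth $\varphi\ge0$ satisfies the weak Harnack inequality
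\begin{equation}\label{eq:harnack}
\int_X\varphi\le C\Big(\min_X\varphi+\|(\Delta\varphi)_+\|_{L^{2n}(X)}\Big).
\end{equation}
Indeed, cover $X$ by finitely many small coordinate balls $U$. On each of them, \cite[Theorem 8.18]{GT} gives $\int_U\varphi\le C(\inf_U\varphi+\|(\Delta\varphi)_+\|_{L^{2n}(X)})$. If $U'$ meets $U$, then $\inf_{U'}\varphi\le C\int_U\varphi$. Since $X$ is connected, \eqref{eq:harnack} follows by starting from a ball that contains a minimum point.

\begin{prop}\label{prop:C0}
The number $m\coloneqq\max_Xu$ is uniformly bounded.
\end{prop}

\begin{proof}
Theorem \ref{thm:C2} gives $-C\le\Delta u\le Ce^{Au}$. The lower bound and \eqref{eq:harnack} give $\int_X(m-u)\le C$. By the upper bound, $\varphi=1-e^{-(A+1)u}$ satisfies
\[
\Delta\varphi\le(A+1)e^{-(A+1)u}\Delta u\le Ce^{-u},
\]
and $\min_X\varphi=0$. With $E\coloneqq\int_Xe^{-u}$, inequality \eqref{eq:harnack} yields $1-E\le\int_X\varphi\le CE^{1/(2n)}$. Hence $E$ has a uniform positive lower bound. Finally, $me^{-u}=(m-u)e^{-u}+ue^{-u}\le(m-u)+1$, and integration gives $mE\le C$.
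\end{proof}

\subsection{Higher Order Estimates}

We use the Evans--Krylov theorem in the following form \cite[Theorems 6.6 and 8.1]{CC}. Let $G(M,x)$ be defined for real symmetric matrices $M$ and $x$ in the unit ball $B_1\subset\R^{2n}$. Suppose that $G$ is concave and uniformly elliptic in $M$, and that
\[
|G(0,x)|\le K,\qquad|G(M,x)-G(M,y)|\le K(1+\|M\|)|x-y| .
\]
Then $C^2$ solutions of $G(D^2u,x)=0$ satisfy $\|u\|_{C^{2,\beta}(B_{1/2})}\le C'(1+\|u\|_{L^\infty(B_1)})$, where $\beta\in(0,1)$ and $C'$ depend only on $n$, $K$ and the ellipticity constants. The reduction to this statement is the usual one \cite{Wa,TWWY,CJY}.

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
By Theorem \ref{thm:C2} and Proposition \ref{prop:C0}, $|u|$ and all $|\lambda_j|$ are bounded by a uniform constant $R$. The Hermitian matrices $Q$ with $\|Q\|\le R$ and $\theta(Q)\le\pi-\epsilon$ form a compact set $\mathcal K\subset\cS$. Put $F=\cot\theta$, and for any Hermitian matrix $H$ define
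\[
\tilde F(H)\coloneqq\min_{Q\in\mathcal K}\big(F(Q)+dF_Q(H-Q)\big),
\qquad\text{where }\ dF_Q(H)=\frac{\Tr\big((\Id+Q^2)^{-1}H\big)}{\sin^2\theta(Q)} .
\]
Then $\tilde F$ is concave, Lipschitz and uniformly elliptic, and $\tilde F=F$ on $\mathcal K$ by Lemma \ref{lem:concave}. In a fixed chart, with $g=(\omega_{j\bar l})$, the function $u$ therefore solves
\[
G(D^2u,x)\coloneqq\tilde F\big(g^{-1/2}(\uchi_{j\bar l}+u_{j\bar l})g^{-1/2}\big)-\cot\big(n\tfrac\pi2-h(x)\big)=0 .
\]
A nonnegative real Hessian $P$ determines a nonnegative complex Hessian of trace $\frac14\Tr P$, so $G$ is uniformly elliptic in the real sense. It is concave in $D^2u$, and the conditions involving $K$ hold uniformly because $\epsilon\le n\frac\pi2-h\le\pi-\epsilon$. Thus $\|u\|_{C^{2,\beta}}\le C$.

Differentiating \eqref{eq:dhym} in a chart, we see that each first derivative of $u$ solves a uniformly elliptic linear equation whose coefficients and right-hand side are bounded in $C^\beta$. The Schauder estimates give $\|u\|_{C^{3,\beta}}\le C$, and further differentiation gives the higher bounds.
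\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The function $h$ is smooth because $u$ is. By Lemma \ref{lem:sub} and compactness, \eqref{eq:gap} holds for some $\epsilon\in(0,\epsilon_0]$. Apply Theorem \ref{thm:uniform} to $u-\uu-\min_X(u-\uu)$. This bounds the oscillation of $u$ and its derivatives up to order three. Since $\sup_Xu=0$, the theorem follows.
\end{proof}

\section{Existence Theorem for dHYM Equation}\label{sec:ex}

The assumption on $\omega$ enters only through the following lemma.

\begin{lemma}\label{lem:angle}
Let $\partial\bar\partial\omega=0=\partial\bar\partial(\omega^2)$, and let $\chi\in[\chi_0]$ have supercritical phase. Then the integral in \eqref{eq:hat} is nonzero and has a unique argument $\hat\Theta$ in $\cI$. Moreover,
\[
\min_X\Theta_\omega(\chi)\le\hat\Theta\le\max_X\Theta_\omega(\chi).
\]
\end{lemma}

\begin{proof}
For $k\ge2$ we have
\[
\partial\bar\partial(\omega^k)=k\,\omega^{k-1}\wedge\partial\bar\partial\omega+k(k-1)\,\omega^{k-2}\wedge\partial\omega\wedge\bar\partial\omega .
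\]
The case $k=2$ shows that $\partial\omega\wedge\bar\partial\omega=0$, so all powers of $\omega$ are $\partial\bar\partial$-closed. If $\chi=\chi_0+\ddb u$, then $\chi^p-\chi_0^p=\ddb\big(u\sum_{q<p}\chi^q\wedge\chi_0^{p-1-q}\big)$. By Stokes' theorem,
\[
\int_X(\omega+\ii\chi_0)^n=\int_X(\omega+\ii\chi)^n=\int_Xe^{\ii\,\Theta_\omega(\chi)}\prod_j\sqrt{1+\lambda_j^2}\;\omega^n .
\]
The last integrand lies in the sector of nonzero complex numbers with argument between $\min_X\Theta_\omega(\chi)$ and $\max_X\Theta_\omega(\chi)$. This sector has opening less than $\pi$, so it contains the integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Write $\Theta_0\coloneqq\Theta_\omega(\uchi)$. We have $\Theta_0<\uh$ by the definition of $\uh$, and $\hat\Theta<\uh$ by Lemma \ref{lem:sub}. Choose $\epsilon>0$ such that
\[
\Theta_0\ge(n-2)\frac\pi2+\epsilon,\qquad\max\{\Theta_0,\hat\Theta\}+2\epsilon\le\uh\qquad\text{on }X .
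\]
Let $\rho$ be the convolution of $r\mapsto r_+$ with an even nonnegative mollifier supported in $[-\epsilon,\epsilon]$. Then $0\le\rho'\le1$ and $r_+\le\rho(r)\le r_++\epsilon$, with $\rho(r)=r_+$ for $|r|\ge\epsilon$. The smooth functions $h_t\coloneqq t+\rho(\Theta_0-t)$ satisfy
\begin{equation}\label{eq:ht}
\max\{\Theta_0,t\}\le h_t\le\max\{\Theta_0,t\}+\epsilon .
\end{equation}
For $t$ between $t_0\coloneqq\min_X\Theta_0-\epsilon$ and $t_1\coloneqq\max_X\Theta_0+\epsilon$, consider the equation
\begin{equation}\label{eq:path}
\Theta_\omega(\uchi+\ddb u)=h_t+c,\qquad(u,c)\in C^\infty(X,\R)\times\R .
\end{equation}
Let $J$ be the set of $t\in[t_0,t_1]$ for which it has a solution.

\smallskip
$\bullet$ \emph{$J$ is non-empty.} Since $h_{t_0}=\Theta_0$, the pair $(0,0)$ is a solution at $t_0$.

\smallskip
$\bullet$ \emph{$J$ is open.} The linearization of \eqref{eq:path} is the map $(v,b)\mapsto\cL v-b$ from $\{v\in C^{2,\alpha}:\int_Xv\,\omega^n=0\}\times\R$ to $C^\alpha$. It has index zero, since $\cL$ can be deformed through elliptic operators to a Laplace--Beltrami operator. If $\cL v=b$, then evaluating at the extrema of $v$ gives $b=0$, and the strong maximum principle gives $v=0$. So the map is invertible. Openness follows from the implicit function theorem and elliptic regularity.

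\smallskip
$\bullet$ \emph{$J$ is closed.} Let $(u,c)$ solve \eqref{eq:path}, with $\min_Xu=0$. It suffices to check that $h_t+c$ satisfies \eqref{eq:gap}. Indeed, $c$ is then bounded, Theorem \ref{thm:uniform} bounds all derivatives of $u$ independently of $t$, and the Arzel\`a--Ascoli theorem applies.

At a minimum point $q$ of $u$ we have $h_t(q)+c\ge\Theta_0(q)$. Since $h_t$ is a nondecreasing $1$-Lipschitz function of $\Theta_0$, we also have $h_t(q)-\min_Xh_t\le\Theta_0(q)-\min_X\Theta_0$. Subtracting,
\[
\min_Xh_t+c\ge\min_X\Theta_0\ge(n-2)\frac\pi2+\epsilon .
\]
Thus Lemma \ref{lem:angle} applies to the solution, and gives $t+c\le\min_Xh_t+c\le\hat\Theta$. At a maximum point of $u$ we have $h_t+c\le\Theta_0\le h_t$, so $c\le0$. By \eqref{eq:ht},
\[
h_t+c\le\max\{\Theta_0+c,\,t+c\}+\epsilon\le\max\{\Theta_0,\hat\Theta\}+\epsilon\le\uh-\epsilon .
\]
This proves \eqref{eq:gap}.

\smallskip
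Hence $t_1\in J$. As $h_{t_1}\equiv t_1$, we obtain a form in $[\chi_0]$ of constant supercritical phase, and this constant is $\hat\Theta$ by Lemma \ref{lem:angle}.

For uniqueness, suppose that $\chi$ and $\chi+\ddb v$ both have constant phase. Let $\cL_r$ be the linearization of $\Theta_\omega$ at $\chi+r\ddb v$. The operator $\int_0^1\cL_r\,dr$ is elliptic, has no zeroth order term, and maps $v$ to a constant. As in the proof of openness, $v$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:surf}]
As in \cite{Lin}, we use the computation of Angella--Dloussky--Tomassini \cite{ADT}: on these surfaces $H^{1,1}_{\mathrm{BC}}(X;\R)$ is spanned by the class of a closed semipositive form of rank one at every point. A positive multiple $\uchi$ of this form has $\mu_1>\mu_2=0$, so $0<\Theta_\omega(\uchi)<\frac\pi2=\uh$. The condition $\partial\bar\partial(\omega^2)=0$ holds for degree reasons. Lemma \ref{lem:angle} gives $\hat\Theta<\uh$, so $\uchi$ is a $C$-subsolution and Theorem \ref{thm:B} applies. Negative multiples are handled by $\Theta_\omega(-\chi)=-\Theta_\omega(\chi)$, and the zero class by $\chi=0$. The uniqueness argument above applies to every class.
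\end{proof}

\end{document}
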